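\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}[section]
\newtheorem{fact}[alemma]{Fact}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{nonexample}{Non-Example}
\numberwithin{equation}{section}

\newcommand{\GH}{\overset{GH}{\longrightarrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Souls of Collapsing Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compact manifolds-with-boundary of bounded sectional curvature whose second fundamental forms are bounded only from below.

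The main result says that such a manifold, if Gromov-Hausdorff close to a geodesically extendible space or to a space with a fundamental class, is a disc bundle over a nearby closed manifold of bounded curvature. Over a geodesically extendible limit it fibers, and the fiber is a disc bundle over an infranilmanifold. This removes both the injectivity radius bound and the upper bound on the second fundamental form from a theorem of J.~Wong.

A second result gives a fibering over a smooth limit when the upper curvature bound is imposed at boundary points only. Both results rest on an extension theorem with two-sided curvature control.
\end{abstract}

\tableofcontents

\section{Introduction}

When manifolds-with-boundary converge to a space in which no boundary can be seen, one expects them to be tubes around closed manifolds. Wong \cite[Theorem 2.1.3]{W} proved a theorem of this kind. It says that if $M_i\GH X$, where $X$ is a compact Poincar\'e duality space or is geodesically extendible, then $M_i$ is eventually a $D^1$-bundle over $X$, provided that there are uniform bounds

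\smallskip
(1) $K_{M_i}\geq K^-$ and $II_{\partial M_i}\geq\lambda^-$,

(2) $K_{M_i}\leq K^+$,

(3) $II_{\partial M_i}\leq\lambda^+$,

(4) $inj(M_i)\geq i_0>0$.
\smallskip

\noindent
His proof shows that the inradius tends to zero and then applies the theorem of Alexander and Bishop on thin manifolds \cite{AB98}, which requires (1)--(3).

Yamaguchi and Zhang \cite{YZ} described inradius collapse under (1) and (3), and obtained fiberings over almost regular limits. In \cite{YZ1,YZ2} they weakened (3) to a lower bound on the intrinsic sectional curvature of $\partial M_i$. These papers use Wong's warped product collar \cite{W08}, which needs that bound. Without it, the boundary can have very negative curvature even when the interior is flat (Example~\ref{ex:neck}).

Here we remove (3) and (4) together, and assume nothing about the intrinsic geometry of the boundary. Discs of every dimension then occur. We construct a closed manifold $S_i$ of bounded curvature, converging to $X$, over which $M_i$ is a disc bundle. This ``soul'' reduces the collapse of $M_i$ to the theory of Cheeger, Fukaya and Gromov. For the existence of a fibering over a smooth limit, we also remove (2) in the interior.

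\bigskip
\noindent\textbf{Methods}
\medskip

We embed $M_i$ isometrically in a complete manifold without boundary whose curvature is uniformly bounded outside $M_i$. That an extension with such bounds and a uniform collar exists was left as an ``Extension Hypothesis'' in a footnote of \cite{W}. (The different problem of extending with the \emph{same} bounds meets topological obstructions \cite{PV}.) Our collar is not a warped product. It imitates the exterior of a Euclidean domain, and expands fastest where the boundary is most convex. In local covers of the extension, the $M_i$ converge to sets of positive reach. The hypotheses on $X$ force these sets to be submanifolds, and the soul is obtained by smoothing the distance function to $M_i$.

\bigskip
\noindent\textbf{Assumptions}
\medskip

The manifolds $M_i$ and the limit $X$ are always compact; noncompact extendible limits, which \cite{W} allows, are not treated. Neither bound in (1) can be dropped. Bound (2) is necessary for the full conclusion of the main theorem, but we do not know whether it is necessary for a disc bundle structure. See \S\ref{sss:ex}.

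\bigskip
\noindent\textbf{Notations and Conventions}
\medskip

$M$ and $M_i$ are smooth, compact, connected Riemannian $n$-manifolds with nonempty boundary, $n\geq2$. We put $II(v,w)=\langle\nabla_v\nu,w\rangle$, with $\nu$ the outer normal, so that convex boundaries have $II\geq0$.

Geodesics are locally minimizing, and \emph{segments} are minimizing. The condition $inj(M)\geq i_0$ means that points at distance less than $i_0$ are joined by a unique segment of $M$. A point is a \emph{geodesic terminal} if some nontrivial geodesic ending there cannot be prolonged. A space without terminals is \emph{geodesically extendible}.

A \emph{disc bundle} is the unit disc bundle of a Euclidean vector bundle. A point counts as an infranilmanifold. Homology is singular, and $\dim$ is covering dimension.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they and the constants in $O(\cdot)$ depend only on $n$. Sequences tending to zero are denoted $\epsilon_i$. We write $B_r$ for the ball of radius $r$ about $0\in\R^n$, $g_E$ for the Euclidean metric, and $\dist$ for Euclidean distance.

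\section{Disc Bundle Structures and Fiberings}

\subsection{Statement of Theorems}

\begin{theorem}\label{thm:main}
Let $\kappa>0$, and suppose that
\[
|K_{M_i}|\leq\kappa^2,\qquad II_{\partial M_i}\geq-\kappa,\qquad M_i\GH X,
\]
where either
\begin{itemize}
\item[(i)] $H_k(X;G)\neq0$ for $k=\dim X$ and some abelian group $G$, or
\item[(ii)] $X$ is geodesically extendible.
\end{itemize}
Then for all large $i$ there is a smooth disc bundle
\[
D^{m_i}\longrightarrow M_i\longrightarrow S_i
\]
over a closed Riemannian manifold with $|K_{S_i}|\leq C(n)\kappa^2$. Its projection is an $\epsilon_i$-Hausdorff approximation, so $S_i\GH X$. Moreover, for large $i$:
\begin{itemize}
\item[(a)] In case (ii), $X$ is a closed manifold, and some $\epsilon_i$-Hausdorff approximation $M_i\to X$ is a locally trivial bundle whose fiber is a $D^{m_i}$-bundle over an infranilmanifold. It is smooth if $X$ is a smooth Riemannian manifold.
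\item[(b)] If $inj(M_i)\geq i_0>0$, then in either case $X$ is a closed manifold diffeomorphic to $S_i$.
\item[(c)] If $II_{\partial M_i}\leq\lambda^+$, then $m_i=1$.
\end{itemize}
\end{theorem}

Condition (i) holds for every Poincar\'e duality space of formal dimension $\dim X$, and in particular for closed topological manifolds. Some such condition on the formal dimension has to be understood in \cite{W}, since the constant sequence $D^n$ has a contractible limit. Parts (b) and (c) together are Wong's theorem for compact $X$. Parts (a) and (c) answer the Question in \cite[\S2.1.1]{W}, which asks whether without (4) the fiber over a closed Riemannian manifold is a $D^1$-bundle over a closed manifold. The bounded covering geometry assumed there is not needed.

Taking $X$ to be a point extends the theorem of Gromov and Ruh \cite{G,R}.

\begin{corollary}
There is $\epsilon(n)>0$ with the following property. If $M$ has diameter $d$, and $d^2|K_M|\leq\epsilon(n)$ and $d\cdot II_{\partial M}\geq-\epsilon(n)$, then $M$ is diffeomorphic to a disc bundle over an infranilmanifold.
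\end{corollary}

\begin{proof}
Otherwise take counterexamples with $\epsilon=1/i$, rescale them to diameter $i^{-1/2}$, and apply (a).
\end{proof}

In the next theorem the curvature of the interior is bounded only from below.

\begin{theorem}\label{thm:fib}
Suppose that $K_{M_i}\geq-\kappa^2$ and $II_{\partial M_i}\geq-\kappa$, and that $K_{M_i}\leq\kappa^2$ at the points of $\partial M_i$. If $M_i\GH N$, where $N$ is a closed Riemannian manifold, then for large $i$ some $\epsilon_i$-Hausdorff approximation $M_i\to N$ is a smooth fiber bundle.
\end{theorem}

For a smooth compact domain $M$ in a complete manifold $W$, define the \emph{outer injectivity radius} $i_{out}$ as the supremum of those $r$ for which the outward normal exponential map is a diffeomorphism from $\partial M\times(0,r)$ onto $\{0<d(\cdot,M)<r\}$.

\begin{theorem}[Extension]\label{thm:ext}
Let $\kappa>0$. Suppose that $II_{\partial M}\geq-\kappa$, and that $|K_M|\leq\kappa^2$ at the points of $\partial M$. Then the metric of $M$ extends to a smooth complete metric on $W=M\cup(\partial M\times[0,\infty))$ with
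\[
|K_W|\leq C(n)\kappa^2\ \text{ on }W\setminus M,\qquad i_{out}\geq c(n)/\kappa .
\]
\end{theorem}

\subsubsection{Examples}\label{sss:ex}

\begin{example}
Fix a Riemannian metric on the total space of a vector bundle over a closed manifold $X$, and let $M_i$ be the tube of radius $1/i$ about the zero section. All hypotheses of Theorem~\ref{thm:main}(b) hold; see \cite{AB06} for the injectivity radius. So every disc bundle occurs. When the rank is at least two, $\sup II\to\infty$.
\end{example}

\begin{example}\label{ex:neck}
The flat solid tori $M_i=\{(t,w)\in S^1\times\R^2:|w|\leq i^{-2}(2+\cos it)\}$ have $II\geq-1$ and converge to $S^1$. At the necks, the intrinsic curvature of $\partial M_i$ is $-i^2$. Hence this sequence lies in none of the classes of \cite{YZ,YZ1,YZ2}.
\end{example}

\begin{nonexample}
The three-holed sphere is not a disc bundle. It converges to $S^2(1)$ with $K\equiv1$ when the holes shrink, and to a point with $K<0$ and $II\equiv0$ when a hyperbolic metric is scaled down. So both lower bounds are needed.
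\end{nonexample}

\begin{nonexample}
Part (a) fails under (i). Let $S_i$ be the flat quotient of $T^2\times\R$ by $(z,t)\mapsto(-z,t+1/i)$. Then $M_i=S_i\times[0,1/i]$ converges to $T^2/\pm\approx S^2$. Since $M_i$ is aspherical, a fibering over $S^2$ would make $\pi_2(S^2)$ a normal subgroup of the free group $\pi_1(\text{fiber})$. That group would be cyclic and $\pi_1(M_i)$ would be finite, which is false.
\end{nonexample}

\begin{nonexample}
Without the upper curvature bound, (a) fails for $S^2(1/i)\times[0,1/i]$. Also, the caps of angular radius $\pi/2-1/i$ in $S^n(1/i)$ have $1\leq II\leq2$ and $inj=\infty$, and converge to a point, but are not $D^1$-bundles. Thus (2) cannot be omitted from Wong's theorem as stated, a point left open in \cite{W}.
\end{nonexample}

The following question, suggested by a remark in \cite[\S2.2]{W}, is not settled here. Theorem~\ref{thm:fib} is as close as we come to it.

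\begin{question*}
Suppose only that $K_{M_i}\geq-\kappa^2$, $II_{\partial M_i}\geq-\kappa$, and $M_i\GH N$ for a closed Riemannian manifold $N$. Does $M_i$ fiber over $N$ for large $i$? Is it a disc bundle over a closed manifold?
\end{question*}

\subsection{Outline of the Proofs}

Theorem~\ref{thm:ext} is proved in Appendix~\ref{app:ext}, using only the comparison lemma of Appendix~\ref{app:inj}. Appendix~\ref{app:GH} states the results on collapse that we quote.

The proof of Theorem~\ref{thm:main} has two steps. In the first, $X$ is written locally as the quotient of a set $Z$ of positive reach, and every tangent cone of $Z$ is shown to be a linear space. The model for this step is Lytchak's characterization of submanifolds among sets of positive reach \cite[Proposition 1.4]{L}, which Wong used for domains in a fixed manifold. Our hypotheses concern only the quotient, so a different argument is required. In the second step, $S_i$ is defined as the valley of a mollified squared distance function. This device is taken from Fefferman, Mitter and Narayanan \cite{FMN}. It involves no choices, and therefore descends from local covers.

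Theorem~\ref{thm:fib} is proved by running the argument of Yamaguchi's fibration theorem \cite{Y} inside the extension.

\subsection{Proof of Theorem~\ref{thm:main}}

Scale so that $\kappa=1$. Let $(W_i,g_i)$ be the extension of $M_i$ given by Theorem~\ref{thm:ext}, so that $|K_{W_i}|\leq C$. Let $\bar g_i$ be its smoothing from Fact~\ref{f:smooth}. The two connections differ by a bounded tensor, so $II_{\partial M_i}\geq-C$ for $\bar g_i$ too, and Lemma~\ref{lem:out} applies to both metrics. \emph{Metric notions on $W_i$ refer to $\bar g_i$ unless $g_i$ is named.} Put $\delta_i=d(\cdot,M_i)$.

\subsubsection{The limit as a set of positive reach}

Pass to a subsequence along which the $W_i$, with base points in $M_i$, converge to an Alexandrov space $(Y,d)$. By Lemma~\ref{lem:out}(2) we may assume that the inclusions converge to an embedding $X\subset Y$. The original metric $d_X$ satisfies $d\leq2d_X$, and $d_X\leq2d$ for pairs with $d<c$. Put $\delta=d(\cdot,X)$.

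Let $p_i\in M_i$ converge to $x\in X$. Along a further subsequence, Fact~\ref{f:chart} gives a smooth metric on $B_{r_0}$ and a map $q=\lim\exp_{p_i}:B_{r_0}\to Y$. We call this a \emph{limit chart at $x$}, and put $Z=q^{-1}(X)$. By (L1) of that fact,
\[
\delta_i\circ\exp_{p_i}\longrightarrow\delta\circ q=d(\cdot,Z)\qquad\text{uniformly on }B_{r_0/5}.
\]

Fix $\rho=\rho(n)\leq r_0/100$ with $3\rho<i_{out}$ for all $i$. Taking limits of normal geodesics, we see that each point with $0<\delta<2\rho$ lies on a segment of length $2\rho$ that realizes the distance to $X$. Since geodesics in $Y$ do not branch, the nearest point of $X$ is unique. This gives a continuous retraction $\pi:\{\delta<2\rho\}\to X$. The same reasoning shows that points of $B_{r_0/10}$ at distance less than $2\rho$ from $Z$ have unique nearest points in $Z$.

So $Z$ has positive reach near $0$. By \cite[Theorem 4.8]{Fe} and \cite{B}, the following hold for $z\in Z$ with $|z|<c$.
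\begin{itemize}
\item The tangent cone $T_z$ of $Z$ is a closed convex cone.
\item For $v\in T_z$ we have $d(z+\tau v,Z)=o(\tau)$ as $\tau\downarrow0$.
\item A unit vector $\nu$ lies in the polar cone $N_z$ of $T_z$ exactly when $d(\exp_z\rho\nu,Z)=\rho$.
\end{itemize}
Each of the exterior balls in the last item contains a Euclidean ball of radius $c$ tangent to it at $z$. Hence
\begin{equation}\label{eq:fed}
\dist(b-z,T_z)\leq C|b-z|^2\qquad\text{for }b,z\in Z\cap B_c .
\end{equation}

\subsubsection{Linearity of the tangent cones}

\begin{lemma}\label{lem:f}
Suppose that $T_0$ is not a linear space, in some limit chart at $x$. Then there is $y\in Y$ such that $f=d(y,\cdot)$ has these properties.
\begin{itemize}
\item[(1)] $f\geq f(x)=\rho$ on $X$.
\item[(2)] $f(x_j)\geq\rho+a\,d(x,x_j)$ for some $a>0$ and some $x_j\to x$ in $X\setminus\{x\}$.
\item[(3)] $f(w)\leq\rho+C\,d(x,w)^2$ for $w\in\pi^{-1}(x)$ near $x$.
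\end{itemize}
\end{lemma}

\begin{proof}
There is a unit vector $\nu\in N_0$ with $-\nu\in T_0$. If there were none, taking polars would give $N_0-T_0=\R^n$. Any $v\in T_0$ could then be written as $\nu'-v'$ with $v'\in T_0$ and $\nu'=v+v'\in N_0\cap T_0=\{0\}$, and $T_0$ would be linear. Put $y=q(\rho\nu)$. Then (1) holds.

For (3), use (L1) to write $w=q(b)$ with $|b|=d(x,w)=\delta(w)$. Then $b\in N_0$, so $\langle b,\nu\rangle\geq0$, and
\[
f(w)\leq d(\rho\nu,b)\leq\rho-\langle b,\nu\rangle+C|b|^2\leq\rho+C|b|^2 .
\]

For (2), take $v$ in the relative interior of $T_0$, and points $b_\tau=\tau v+o(\tau)$ of $Z$. If (2) fails, then $f(q(b_\tau))\leq\rho+o(\tau)$. By (L1) and (L2) there are isometric embeddings $\gamma_\tau$ with $q\gamma_\tau=q$ and $d(\gamma_\tau(\rho\nu),b_\tau)=f(q(b_\tau))$. Along a sequence $\tau\to0$ they converge to some $\gamma$. Both $0$ and $\gamma(0)$ are nearest points of $Z$ to $\gamma(\rho\nu)$, so $\gamma(0)=0$. Thus $\gamma$ is an orthogonal linear map preserving $T_0$.

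The function $d(\gamma_\tau(\rho\nu),\cdot)$ is at least $\rho$ on $Z$, and at most $\rho+o(\tau)$ at $b_\tau$. For $v'\in T_0$, compare its values at $b_\tau$ and at a point $\tau v'+o(\tau)$ of $Z$. Dividing by $\tau$ gives $\langle\gamma\nu,v'-v\rangle\leq0$ in the limit. As $v$ is in the relative interior, $\gamma\nu\perp T_0$, and so $\nu\perp T_0$. This contradicts $-\nu\in T_0$.
\end{proof}

\begin{proposition}\label{prop:corner}
If $T_0$ is not linear, then $x$ is a geodesic terminal of $X$, and $H_*(X,X\setminus\{x\};G)=0$ for every $G$.
\end{proposition}

\begin{proof}
We first show that $f''\leq C$ along unit speed geodesics of $(X,d_X)$. The function $f$ is a limit of distance functions $f_i$ on $W_i$. On $\{f_i>\rho/2\}$ these satisfy $\Hess f_i\leq C$ in the barrier sense for $\bar g_i$, and hence also for $g_i$. Take three points $x^-,x^0,x^+$ spaced at a small distance $h$ along a segment of $X$, and approximate them by points $p^-,p^0,p^+\in M_i$. Using $g_i$, write $p^\pm=\exp_{p^0}\xi^\pm$ with $|\xi^\pm|\leq h+o(1)$. Lemma~\ref{lem:out}(2) and Rauch's theorem give $|\xi^+-\xi^-|\geq2h-Ch^3-o(1)$. By the parallelogram law, $|\xi^++\xi^-|\leq Ch^2+o(1)$. Semiconcavity of $f_i$ now yields $f(x^+)+f(x^-)-2f(x^0)\leq Ch^2$, as claimed.

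Suppose that a segment from $x_j$ to $x$ could be prolonged. Along the prolonged geodesic, $f$ would be semiconcave with an interior minimum at $x$. This would give $f(x_j)\leq\rho+Cd_X(x,x_j)^2$, which contradicts Lemma~\ref{lem:f}(2) for large $j$. So $x$ is a terminal.

Next let $\Phi_\tau$ be the gradient flow of $f^2/2$ on $Y$. The flow is continuous, and the norm of the gradient is lower semicontinuous \cite{P}. By Lemma~\ref{lem:f}(2) the gradient at $x$ is nonzero. So near $x$ the function $f$ increases along the flow at a rate of at least some $a'>0$.

Suppose that $\pi\Phi_\tau(x')=x$, with $x'\in X$ and $\tau>0$ small, and put $w=\Phi_\tau(x')$. Then $d(w,x)\leq d(w,x')\leq a''\tau$, where $a''$ bounds the speed of the flow near $X$. The trajectory therefore stays near $x$, and by (1) and (3) of Lemma~\ref{lem:f},
\[
\rho+a'\tau\leq f(w)\leq\rho+C(a''\tau)^2 .
\]
This is impossible for small $\tau$. Hence $\pi\Phi_\tau|_X$ is a homotopy of the identity whose image misses $x$ for all small $\tau>0$, and the local homology at $x$ vanishes.
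\end{proof}

\begin{lemma}\label{lem:hom}
Under (i), $H_k(X,X\setminus\{x\};G)\neq0$ for every $x\in X$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Fix $0\neq\alpha\in H_k(X;G)$, and let $A$ be the closed set of points $x$ where its local class $\alpha_x$ is nonzero. As a neighborhood retract of $Y$, the space $X$ is a $k$-dimensional ANR, so $H_{k+1}(X,U)=0$ for every open $U$. By Mayer-Vietoris, $\alpha$ vanishes in $H_k(X,X\setminus L)$ for each compact $L$ disjoint from $A$. Thus $A\neq\emptyset$, and $\alpha$ has representatives in every neighborhood of $A$.

Suppose that $A\neq X$. Since $X$ is connected, we can choose $x'\in X\setminus A$ very close to $A$. Let $x\in A$ be a nearest point, and take a limit chart at $x$. By Proposition~\ref{prop:corner}, $T_0$ is linear. Let $E$ and $\Gamma$ be as in (L3). Since $q^{-1}(x)\subset Z$, we have $E^\perp\subset T_0$. Put $V=T_0\cap E$, and let $P:E\to V$ be the orthogonal projection, which commutes with $\Gamma$. By (\ref{eq:fed}), $|a-Pa|\leq C|a|^2$ for small $a\in Z\cap E$.

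On a small neighborhood $U$ of $x$ in $X$, and near the vertex of $V/\Gamma$, define
\[
\bar P(q(a))=[Pa]\quad(a\in Z\cap E),\qquad\quad j([a])=\pi(q(a))\quad(a\in V).
\]
We have $d(j[a],q(a))=o(|a|)$. So $\bar P$ sends only $x$ to the vertex, and $j$ sends only the vertex to $x$. The homotopy $\pi q((1-u)a+uPa)$ joins the inclusion of $U$ to $j\bar P$. It stays within $C|a|^2$ of $q(a)$, so it avoids $x$ when $a\neq0$. It follows that
\begin{equation}\label{eq:nonzero}
0\neq\bar P_*\alpha_x\in H_k(V/\Gamma,(V/\Gamma)\setminus\{0\})\cong\widetilde H_{k-1}(\Sigma),
\end{equation}
where $\Sigma$ is the quotient by $\Gamma$ of the unit sphere of $V$.

Fix a closed ball in the principal stratum of $V/\Gamma$. Shrink it homothetically towards the vertex and then apply $j$. This gives maps from the ball to $X$ whose fibers have arbitrarily small diameter. Hence $\dim V/\Gamma\leq k$, that is, $\dim\Sigma\leq k-1$.

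Write $x'=q(b)$ with $|b|=d(x,x')$. Then $b\in Z$, and $b\in E$ because $0$ is a nearest point of $q^{-1}(x)$ to $b$. So $Pb$ is nonzero and makes a small angle with $b$. If $a\in Z\cap E$ is nonzero and small enough and $\angle(Pa,Pb)<\pi/4$, then $d(a,b)<|b|$, so $q(a)\notin A$. Thus, for small $U$, the set $\bar P(A\cap U)$ misses an open cone.

Represent $\alpha$ by a finely subdivided cycle very close to $A$, and keep the simplices that meet a small fixed ball about $x$. The boundary of this chain represents the class (\ref{eq:nonzero}) by a cycle that misses an open subset of $\Sigma$. But $\Sigma$ is a polyhedron of dimension at most $k-1$. Either it has at most two points, or its principal stratum is a connected manifold whose complement has lower dimension. In both cases such a cycle is zero in $\widetilde H_{k-1}(\Sigma)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:flat}
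Assume (i) or (ii), and let $0<s<c$. For all large $i$ and every $p\in M_i$ there is a linear subspace $V\subset T_pW_i$ such that
\begin{equation}\label{eq:flat}
|\delta_i(\exp_pa)-\dist(a,V)|\leq Cs^2\qquad\text{for }|a|\leq100s.
\end{equation}
\end{proposition}

\begin{proof}
By compactness it suffices to prove this for $d(\cdot,Z)$ in every limit chart. By Proposition~\ref{prop:corner} and Lemma~\ref{lem:hom}, $T_0$ is always linear. So is $T_z$ for each $z\in Z\cap B_c$, as one sees by moving the base points to $\exp_{p_i}z_i\in M_i$, where $z_i\to z$.

Put $V=T_0$. By (\ref{eq:fed}), each $b\in Z\cap B_c$ is within $C|b|^2$ of $V$. Conversely, let $v\in V$ be a unit vector, and put $e(\tau)=\dist(\tau v,Z)$. Suppose that $e$ is positive and differentiable at $\tau$, and let $z$ be a Euclidean nearest point. Then $|z|\leq2\tau$, and $\nu=(\tau v-z)/e$ is Euclidean orthogonal to the linear space $T_z$. By (\ref{eq:fed}) with $b=0$,
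\[
\tau e'=\langle\nu,\tau v\rangle=e+\langle\nu,z\rangle\leq e+C\tau^2 .
\]
Hence $(e/\tau)'\leq C$ almost everywhere. As $e=o(\tau)$, we get $e\leq C\tau^2$. Finally, Riemannian and Euclidean distances on $B_{300s}$ differ by $O(s^3)$.
\end{proof}

\subsubsection{Construction of the soul}\label{sss:soul}

Return to the full sequence, and choose $s=s_i\to0$ so slowly that (\ref{eq:flat}) holds. We omit the index $i$.

For $p\in M$, use the coordinates $a/s=(u,w)\in V\oplus V^\perp$ on $T_pW$. Composed with $\exp_p$, they give a local diffeomorphism $B_{100}\to W$, which we call the \emph{chart at $p$}. In this chart $s^{-2}\bar g=g_E+O(s^2)$ in each fixed $C^l$ norm, and
\begin{equation}\label{eq:w}
\delta/s=|w|+O(s).
\end{equation}

Fix a smooth radial function $\chi\geq0$ on $\R^n$, supported in $B_1$ and of integral one. Define a function on $W$ by
\[
F(x)=\frac1{2s^2}\int_{T_xW}\delta^2(\exp_xsv)\,\chi(v)\,dv .
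\]
In a chart, $F$ is the integral of $\frac12(\delta/s)^2$ against a smooth kernel that differs from $\chi(x-x')$ by $O(s^2)$ in $C^4$. So $F$ is smooth, and by (\ref{eq:w}),
\[
F=\tfrac12|w|^2+\text{const}+O(s)\qquad\text{in }C^4(B_{50}).
\]
Therefore, on $\{\delta<10s\}$, each eigenvalue of $s^2\Hess F$ is close to $0$ or to $1$. Let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of the second kind, and put
\[
S=\{x:\delta(x)<10s,\ \Pi\nabla F(x)=0\}.
\]

In a chart, $\Pi$ is within $O(s)$ in $C^2$ of the projection onto $V^\perp$. So $\Pi\nabla F$ vanishes exactly when its $V^\perp$-component does, and for the rescaled metric that component is $w+O(s)$ in $C^2$. By the implicit function theorem, the preimage of $S$ in $\{|u|<40,\ |w|<20\}$ is a graph
\begin{equation}\label{eq:graph}
w=\varphi(u),\qquad\|\varphi\|_{C^2}=O(s).
\end{equation}
Thus $S$ is a compact embedded submanifold without boundary. It has positive codimension, because $W$ is connected and noncompact. Undoing the scaling,
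\[
|II_S|\leq C,\qquad d_H(S,M)\leq Cs^2 .
\]
These bounds also hold for $g$. Give $S$ the metric induced by $g$. The Gauss equation then gives $|K_S|\leq C$.

\emph{The disc bundle.} Two normal geodesics of $S$ of length at most $2s$ with a common endpoint can be lifted from that endpoint to one chart. By (\ref{eq:graph}) they coincide. So the normal exponential map of $S$ embeds the disc bundle of radius $2s$.

Consider a point $(u,w)$ with $|u|\leq5$ and $\frac14\leq|w|\leq3$, and let $(u',w')$ be its nearest point in the preimage of $M$. By (\ref{eq:w}), $|w'|=O(s)$ and $|u-u'|=O(\sqrt s)$. So the direction of $\nabla\delta$ is close to $w/|w|$. It follows that $\delta$ has positive derivative along each normal geodesic of $S$ between the times $s/2$ and $2s$. By (\ref{eq:w}) again,
\[
\{\delta\leq s\}=\{\exp(r\xi):\xi\text{ a unit normal of }S,\ 0\leq r\leq R(\xi)\}
\]
for a smooth function $R=s+O(s^2)$. This set is fiberwise diffeomorphic to the normal disc bundle of $S$. Since $s<i_{out}$, stretching a thin collar gives a diffeomorphism $M\to\{\delta\leq s\}$ that moves points by at most $2s$. We obtain a disc bundle $P:M\to S$ with $d_g(x,Px)\leq5s$. In particular, $S$ is connected.

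\emph{Distances.} In a chart the coefficients of $s^{-2}g$ vary by $O(s)$, because $|\bar\nabla g|\leq C$. Lifting a segment and using (\ref{eq:graph}), we find that $d_S\leq(1+Cs)d_g$ for pairs of points of $S$ with $d_g\leq10s$. Lemma~\ref{lem:out}(2) gives the same for $d_M$.

Cut a segment of $M$ or of $S$, of length $\ell$, into at most $1+\ell/s$ pieces of length at most $s$. Replace each division point by a point of the other set within distance $Cs^2$. This shows that
\[
|d_S(Px,Py)-d_M(x,y)|\leq Cs\,(1+\operatorname{diam}M)\qquad\text{for }x,y\in M .
\]
The first assertion of Theorem~\ref{thm:main} is proved.

\subsubsection{Parts (a), (b) and (c)}

\begin{proof}[Proof of (a)]
It is enough to prove the claim along a subsequence of any given subsequence, so we may assume that $\dim S_i$ is constant. Smooth the $S_i$ by Fact~\ref{f:smooth}. The smoothed manifolds subconverge to a space $\bar X$ that is $1.01$-bi-Lipschitz to $X$. By Fact~\ref{f:fuk}(1), $\bar X$ is the orbit space of a compact group of isometries. Its tangent cones are therefore quotients $E/\Gamma$ of slice representations.

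Suppose that one of these representations is nontrivial. Take a unit vector $v$ orthogonal to the fixed subspace. Its orbit has average zero, so $d([v],[v'])^2\leq1+|v'|^2$ for all $v'\in E$. On the other hand, $X=\lim S_i$ is an Alexandrov space with extendible geodesics, so every direction in $X$ has an opposite. Transferring this through the bi-Lipschitz map of tangent cones gives $v'$ with $|v'|\leq1.03$ and $d([v],[v'])\geq1.9$. This is a contradiction.

So all orbits are principal, and $\bar X$ is a closed smooth Riemannian manifold. Fact~\ref{f:fuk}(2) gives a bundle $S_i\to\bar X\approx X$ with infranil fiber, close to the given Hausdorff approximation. Its composition with $P$ is the required bundle. If $X$ is smooth, apply Fact~\ref{f:fuk}(2) directly to $S_i\to X$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $p\in M$, and suppose that $\exp_pa=p$ with $|a|<c\min\{i_0,1\}$. Put $\gamma(\tau)=\exp_p(\tau a)$. Let $\beta_\tau$ be the path that follows the unique segment of $M$ from $p$ to the foot point of $\gamma(\tau)$, and then the normal geodesic to $\gamma(\tau)$. These paths have length at most $C|a|$ and depend continuously on $\tau$, and $\beta_0$ and $\beta_1$ are constant. Lift them to $T_pW$, starting at $0$. Their endpoints form a lift of $\gamma$ that starts and ends at $0$, so $a=0$.

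Hence the injectivity radius of $W$ is uniformly positive along $M$. A sufficiently short geodesic loop of $S$ would therefore lie in an embedded normal chart. There it would have Euclidean curvature at most $C$, and so could not close up. Thus $inj(S_i)$ is bounded below. The Cheeger-Gromov compactness theorem now shows that $X$ is a closed manifold, diffeomorphic to $S_i$ for large $i$.
\end{proof}

\begin{proof}[Proof of (c)]
In a chart, the preimage $\hat M$ of $M$ is a smooth domain that contains $0$ and lies in $\{|w|\leq C_1s\}$, with $C_1=C_1(n)$. On $\hat M\cap\{|u|\leq1,\ |w|\leq1\}$, the function $|w|-2C_1s|u|^2$ takes positive values near $0$, and is negative where $|u|=1$. So it has a maximum at a point with $|u|<1$ and $0<|w|\leq C_1s$. At that point $\partial\hat M$ touches a level set of the function from the inside. If $m_i=\dim V^\perp\geq2$, this level set has a normal curvature of at least $c/s$. Undoing the scaling gives $\sup II_{\partial M}\geq c/s^2-C$, which is impossible for large $i$.
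\end{proof}

\subsection{Proof of Theorem~\ref{thm:fib}}

Scale so that $\kappa=1$, and assume $\dim N\geq1$. Let $W$ be the extension of $M=M_i$, with no smoothing, so that $K_W\geq-C$. Let $\iota:M\to N$ be the Hausdorff approximation. A \emph{lift} of a point of $N$ is a point of $M$ that $\iota$ maps within $\epsilon_i$ of it. Fix a small $R$ and put $r=R^2$. In this proof, constants may depend on $N$, and $\tau$ denotes quantities that tend to zero when first $i\to\infty$ and then $R\to0$. By Lemma~\ref{lem:out}(2), $d_M$ and $d_W$ differ by at most $\tau r$ when either is at most $2R$.

Choose a maximal $r$-separated set $\{a_j\}$ in $N$, and an orthonormal basis $(e_l)$ at each $a_j$. Let $a_j'$ and $b_{jl}$ be lifts of $a_j$ and $\exp_{a_j}(-Re_l)$. Put
\[
u_{jl}=d_W(b_{jl},\cdot)-R,\qquad u_j=\sum_lu_{jl}e_l .
\]
On $M\cap B(a_j',10r)$ we have $|u_j-\exp_{a_j}^{-1}\circ\,\iota|\leq\tau r$. On $B(a_j',10r)$ we have $\Hess u_{jl}\leq C/R$ in the barrier sense.

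Let $p\in M$, and let $e\in T_{\iota(p)}N$ be a unit vector. Let $p^\pm$ be lifts of $\exp_{\iota(p)}(\pm re)$, and let $\xi^\pm$ be the initial unit vectors of $W$-segments from $p$ to $p^\pm$. Toponogov's theorem gives
\begin{equation}\label{eq:opp}
|\xi^++\xi^-|\leq\tau .
\end{equation}
Suppose that $p\in U_j:=M\cap\overline B(a_j',4r)$, and let $e^l$ be the components of $e$ in normal coordinates at $a_j$. By semiconcavity, every supergradient $\zeta$ of $u_{jl}$ at $p$ satisfies $\langle\zeta,\xi^\pm\rangle\geq\pm e^l-\tau$. Together with (\ref{eq:opp}), this gives
\begin{equation}\label{eq:der}
|\langle\zeta,\xi^+\rangle-e^l|\leq\tau .
\end{equation}
Taking $e$ in the $l$-th coordinate direction, and using $|\zeta|\leq1$, shows that all supergradients at $p$ are within $\tau$ of each other. So a sufficiently fine mollification $\tilde u_{jl}$ is within $\tau r$ of $u_{jl}$, and its gradient satisfies (\ref{eq:der}) on $U_j$.

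The sets $U_j$ have bounded overlap. Choose a smooth partition of unity $\chi_j$ on $M$, subordinate to them, with $|d\chi_j|\leq C/r$. Embed $N$ isometrically in a Euclidean space, let $\operatorname{pr}$ be the nearest point retraction onto $N$, and put
\[
f=\operatorname{pr}\Big(\sum_j\chi_j\cdot\exp_{a_j}\tilde u_j\Big):M\longrightarrow N .
\]
On $U_j$ the map $\exp_{a_j}\tilde u_j$ is within $\tau r$ of $\iota$. Hence so is $f$. Since $\sum d\chi_j=0$, the terms of $df$ containing $d\chi_j$ add up to at most $\tau$. By (\ref{eq:der}), $|df(\xi^+)-e|\leq\tau$ for every unit vector $e$. So $f$ is a submersion.

If $p\in\partial M$, Lemma~\ref{lem:out}(2) gives $\langle\xi^\pm,\nu\rangle\leq Cr$, and then (\ref{eq:opp}) gives $|\langle\xi^+,\nu\rangle|\leq\tau$. As $|df|\leq C$, we may replace $\xi^+$ by its component tangent to $\partial M$. So $f|_{\partial M}$ is a submersion too. By Ehresmann's theorem, $f$ is a fiber bundle. Letting $R\to0$ slowly as $i\to\infty$ finishes the proof. \qed

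\appendix

\section{Outer Injectivity Radius}\label{app:inj}

\begin{alemma}\label{lem:out}
Let $M$ be a smooth compact domain in a complete manifold $(W,h)$, with $II_{\partial M}\geq-\Lambda$ and with $|K_h|\leq\Lambda$ outside $M$. Suppose that $h$ is $1.01$-bi-Lipschitz to a metric $h'$ with $i_{out}(h')\geq1/\Lambda$. Put $\delta=d_h(\cdot,M)$. Then, with constants depending only on $\Lambda$:
\begin{itemize}
\item[(1)] $i_{out}(h)\geq c$.
\item[(2)] If $\gamma:[0,\ell]\to W$ is a unit speed segment with $\ell\leq c$ and with endpoints in $M$, then
\[
\delta(\gamma(u))\leq Cu(\ell-u),\qquad d_M(\gamma(0),\gamma(\ell))\leq\ell+C\ell^3 .
\]
\end{itemize}
\end{alemma}

\begin{proof}
By Riccati comparison, the outward parallel hypersurfaces have no focal points, and have $II\geq-C$, up to distance $c$. Suppose that $d=i_{out}(h)$ is much smaller than $c$ and $1/\Lambda$. Klingenberg's argument gives a point $x$ with $\delta(x)=d$ and a unit vector $\xi$ with $\exp_x(\pm d\xi)\in M$.

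Follow the $h'$-normal geodesic of $\partial M$ through $x$ outwards for $h'$-length $d/2$. We reach a point $x'$ with $\delta(x')\geq1.4d$, and $x'=\exp_xv$ with $|v|\leq0.51d$. Choose the sign of $\xi$ so that $\langle v,\xi\rangle\geq0$. Then $|v-d\xi|\leq1.13d$. The open ball $B(x,d)$ is disjoint from $M$, so for small $d$ the map $\exp_x$ is $1.1$-Lipschitz on the closed ball of radius $d$. Hence $\delta(x')\leq1.25d$. This contradiction proves (1).

Now $\Hess\delta\geq-C$ on $\{0<\delta<c\}$. Applying this on each interval where $\gamma$ lies outside $M$ gives the first inequality in (2). It also shows that the differential of the foot point projection has norm at most $e^{C\delta}$. Projecting $\gamma$ to $M$ gives the second inequality.
\end{proof}

\section{Extension}\label{app:ext}

We prove Theorem~\ref{thm:ext}. The collar is first given a metric connection with bounded curvature and small torsion. It is then smoothed at a scale proportional to the distance from $M$, as in Whitney's extension theorem. Connections with small torsion were used in a related way by Ruh \cite{R}, and smoothing by non-injective harmonic charts goes back to Petersen, Wei and Ye \cite{PWY}.

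\subsection{The model collar}

Scale so that $II_{\partial M}\geq-\frac1{10}$ and $|K_M|\leq1$ along $\partial M$. Let $t$ be the second coordinate on $\partial M\times[0,\infty)$, and put $\mu=\min\{t,1\}$.

\begin{alemma}\label{lem:model}
The metric of $M$ has a smooth extension $g_0$ to $W$, of the form $dt^2+g_t$ on the collar. On the collar there is a $g_0$-metric connection $\nabla$ whose curvature and torsion satisfy $|R^\nabla|\leq C$ and $|T^\nabla|\leq C\mu$. For small $t$ it is the Levi-Civita connection.
\end{alemma}

\begin{proof}
Extend the metric smoothly past $\partial M$ in any way. Choose $0<t_0<\frac14$ so small that outward Fermi coordinates exist on $Q=\partial M\times[0,2t_0]$, with $|K|\leq2$ there and with shape operator $A=\nabla\nu\geq-\frac15$, where $\nu=\partial_t$. Choose smooth functions $a,b:[0,\infty)\to[0,2]$ with $0\leq a',b'\leq1$ and
\[
a(t)=t\ \text{ for }t\leq t_0,\qquad a\leq2t_0,\qquad a(t)+b(t)=t\ \text{ for }t\leq1 .
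\]
Define $\Psi:\partial M\times[0,\infty)\to Q$ by $\Psi(x,t)=(x,a(t))$. Give $\Psi^*TQ$ the pulled back metric and connection $\nabla$, and let $\varpi$ be the component of $d\Psi$ orthogonal to $\nu$. Consider the $\Psi^*TQ$-valued form
\[
\theta=dt\otimes\nu+(1+bA)\varpi=d\Psi+\nabla(b\nu)+(1-a'-b')\,dt\otimes\nu .
\]
Since $1+bA\geq\frac35$, it is a bundle isomorphism, and $|d\Psi(v)|\leq2|\theta(v)|$. Use $\theta$ to transfer the metric and the connection to the collar. For $t\leq t_0$ they are those of $Q$.

The curvature of the connection is $R(d\Psi,d\Psi)$, which is bounded. Its torsion is
\[
d^\nabla\theta=b\,R(d\Psi,d\Psi)\nu-(1-a'-b')\,dt\wedge A\varpi .
\]
The first term is at most $C\mu$. The second vanishes for $t\leq1$. For $t\geq1$ we have $b\geq\frac12$, so $|A(1+bA)^{-1}|\leq2$, and the second term is bounded. No upper bound on $A$ has been used.
\end{proof}

\subsection{Harmonic charts}

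Let $c_0>0$ be a small constant, to be fixed in terms of $n$. The constants $C$ below do not depend on it. For a point $y$ with $t(y)>0$ put
\[
\sigma_y=c_0\,\mu(y),\qquad\epsilon=\epsilon_y=c_0\,\mu(y)^2 .
\]
Within distance $100\sigma_y$ of $y$, the function $\mu$ varies by a factor $1+O(c_0)$. Measured in the metric $\sigma_y^{-2}g_0$, both the curvature and the torsion of $\nabla$ are at most $C\epsilon$ there.

\begin{alemma}\label{lem:harm}
Each orthonormal basis at $y$ determines a local diffeomorphism $\phi_y:B_{40}\to W\setminus M$, with $\phi_y(0)=y$, such that $h=\sigma_y^{-2}\phi_y^*g_0$ has these properties.
\begin{itemize}
\item[(1)] The coordinates are $h$-harmonic, and $\|h-g_E\|_{C^{1/2}}\leq C\epsilon$.
\item[(2)] There is an $h$-orthonormal coframe with $|\theta^j-dx^j|+|\nabla\theta^j|\leq C\epsilon$.
\item[(3)] If $t(y)$ is small enough, depending on $M$, then $\|h-g_E\|_{C^1}\leq C\epsilon$.
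\end{itemize}
The map $\phi_y$ depends on the point and the basis continuously in $C^\infty$, and $O(n)$-equivariantly.
\end{alemma}

\begin{proof}
Pull back $\sigma_y^{-2}g_0$ and $\nabla$ to $\overline B_{100}$ by $x\mapsto\exp^\nabla_y(\sigma_yx)$. Let $(\theta^j)$ be the radially parallel orthonormal coframe, with connection matrix $\omega$. Under $(r,x)\mapsto rx$ these pull back to $x\,dr+\bar\theta$ and $\bar\omega$, where $\bar\theta$ and $\bar\omega$ vanish at $r=0$. The structure equations read
\[
\partial_r\bar\theta=dx+\bar\omega x+T^\nabla(x,\bar\theta),\qquad\partial_r\bar\omega=R^\nabla(x,\bar\theta).
\]
Gronwall's inequality gives $|\theta^j-dx^j|+|\omega|\leq C\epsilon$. So the exponential map is a local diffeomorphism, and $|d\theta^j|\leq C\epsilon$. Since the coframe is orthonormal, also $|d^*\theta^j|\leq C\epsilon$.

Let $u^j$ be harmonic on $B_{100}$ with boundary values $x^j$, and write $du^j-\theta^j=\sum_lw_l\theta^l$. The energy estimate gives $\|w\|_{L^2}\leq C\epsilon$. The form $du^j$ is closed and coclosed, and the frame dual to $(\theta^l)$ is $(\partial_l)+O(\epsilon)$. So the Euclidean curl and divergence of $w=(w_l)$ satisfy
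\[
|\operatorname{curl}w|+|\operatorname{div}w|\leq C\epsilon\,(1+|w|+|\partial w|).
\]
Apply the Calder\'on-Zygmund inequality $\|\partial v\|_p\leq C_p(\|\operatorname{curl}v\|_p+\|\operatorname{div}v\|_p)$ to a cutoff of $w$. For $2\leq p\leq2n$ and small $c_0$, the term in $\partial w$ can be absorbed, and we get
\[
\|w\|_{W^{1,p}(B_{r'})}\leq C(n,r,r')\big(\epsilon+\|w\|_{L^p(B_r)}\big)\qquad\text{for }r'<r\leq100 .
\]
Finitely many applications of Sobolev's inequality yield $\|w\|_{C^{1/2}(B_{50})}\leq C\epsilon$.

Thus $u-u(0)$ is $C\epsilon$-close to the identity in $C^1(B_{50})$. Its inverse on $B_{40}$, followed by the exponential map, is $\phi_y$. Property (2) is clear. So is (1), because the coefficients $\langle du^j,du^l\rangle$ are quadratic expressions in the functions $w$.

For small $t(y)$ the connection is Levi-Civita, and the $x^j$ are Riemannian normal coordinates. By Taylor's formula and the compactness of $\partial M$, the rescaled metric is then $g_E+O(\sigma_y^2)$ in $C^2$. Schauder estimates give $\|u-x\|_{C^2(B_{50})}\leq C\epsilon$, and (3) follows.
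\end{proof}

For $z\in B_{10}$ put $y'=\phi_y(z)$ and $\lambda=\sigma_y/\sigma_{y'}=1+O(c_0)$. Lifting radial paths gives a unique map $\psi_z:B(z,10)\to B_{40}$ with $\psi_z(z)=0$ and $\phi_{y'}\circ\psi_z=\phi_y$.

\begin{alemma}\label{lem:trans}
On $B(z,9)$, the map $\psi_z$ is within $C\epsilon$ in $C^2$ of a similarity of ratio $\lambda$. Hence the flat metric $g_z=\lambda^{-2}\psi_z^*g_E$ satisfies $\|g_z-g_E\|_{C^1}\leq C\epsilon$.
\end{alemma}

\begin{proof}
The coframes of the two charts are related by $\psi_z^*\theta'=\lambda U\theta$, where $U$ takes values in $O(n)$. By Lemma~\ref{lem:harm}(2), $|dU|\leq C\epsilon$ and $d\psi_z=\lambda U(z)+O(\epsilon)$. So the components of $\psi_z(x)-\lambda U(z)(x-z)$ are $O(\epsilon)$. They are also harmonic, that is, they solve $h^{jl}\partial_j\partial_lv=0$. The claim follows from Lemma~\ref{lem:harm}(1) and the Schauder estimate.
\end{proof}

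\subsection{Construction of the metric}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\chi\geq0$ be a smooth radial function that equals $1$ on $B_1$ and is supported in $B_2$. Let $dv$ be the volume measure of $\phi_y^*g_0$. For $x\in B_5$ define
\[
\chi_z(x)=\frac{\chi(\psi_z(x))}{\int_{B_{10}}\chi(\psi_{z'}(x))\,dv(z')},\qquad
\hat h(x)=\int_{B_{10}}\chi_z(x)\,g_z(x)\,dv(z),
\]
where $\chi(\psi_z(x))$ is read as $0$ for $|x-z|\geq3$. Then $\hat h$ is a smooth metric, and it does not depend on the bases chosen at the points $y'$.

The metrics $\sigma_y^2\hat h$ descend to a metric $\hat g$ on $W\setminus M$. Indeed, suppose that $\phi_y(x)=\phi_{y_1}(x_1)$ with $x,x_1\in B_5$, where possibly $y=y_1$. Path lifting gives a $g_0$-isometric embedding of $B(x,4)$ into the second chart, which sends $x$ to $x_1$ and covers $B(x_1,3)$. By uniqueness of lifts it matches up the maps $\psi_z$ of the two charts. It therefore matches the weights $\chi_z$ and the metrics $\sigma_y^2g_z=\sigma_{y'}^2\psi_z^*g_E$.

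If a metric $g$ is within $C\epsilon$ of $g_E$ in $C^1$, its curvature tensor is $Lg+O(\epsilon^2)$, where $L$ is a fixed linear combination of second derivatives. Since $g_z$ is flat, $Lg_z=O(\epsilon^2)$. The weights satisfy $\int\|\chi_z\|_{C^2}\,dv(z)\leq C$. Now write
\[
\hat h-g_E=\int\chi_z\,(g_z-g_E)\,dv(z).
\]
Lemma~\ref{lem:trans} gives $\|\hat h-g_E\|_{C^1}\leq C\epsilon$ and
\[
L\hat h=\int\chi_z\,Lg_z\,dv(z)+O(\epsilon)=O(\epsilon).
\]
Undoing the scaling, $|K_{\hat g}|\leq C\epsilon/\sigma_y^2=C/c_0$.

It remains to join $\hat g$ to $M$. Take $t_1>0$ very small, depending on $M$. Let $\zeta$ be a fixed cutoff function of $t/t_1$, equal to $1$ for $t\leq t_1$ and to $0$ for $t\geq2t_1$. Put
\[
g_W=\zeta g_0+(1-\zeta)\hat g .
\]
For $t\leq t_1$ the curvature is bounded, by Lemma~\ref{lem:model}. In a chart $\phi_y$ with $t_1\leq t(y)\leq2t_1$, the metric $h$ is within $C\epsilon$ of $g_E$ in $C^1$ by Lemma~\ref{lem:harm}(3), and has curvature $O(\sigma_y^2)$. So $Lh=O(\epsilon)$. Also $\|\zeta\|_{C^2}\leq C$ in this chart, once $t_1$ is so small that $|\Hess t|\leq1/t_1$ for $t\leq3t_1$. The computation above therefore applies to $g_W$ as well.

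Finally, fix $c_0=c_0(n)$ small enough for the preceding arguments, and so small that $g_W$ is $1.01$-bi-Lipschitz to $g_0$. Then $g_W$ is complete, and its curvature outside $M$ is bounded in terms of $n$. Since $i_{out}(g_0)=\infty$, Lemma~\ref{lem:out} gives $i_{out}(g_W)\geq c(n)$.
\end{proof}

\section{Gromov-Hausdorff Convergence}\label{app:GH}

These are the known results on manifolds without boundary that were used above.

\begin{fact}[Abresch; {\cite[Theorem 1.12]{CFG}}]\label{f:smooth}
A complete $n$-dimensional metric $g$ with $|K|\leq\Lambda$ is $1.01$-bi-Lipschitz to a metric $\bar g$ with $|\bar\nabla-\nabla|\leq C(n,\Lambda)$ and $|\bar\nabla^l\bar R|\leq C(n,\Lambda,l)$ for all $l\geq0$.
\end{fact}

\begin{fact}[Fukaya {\cite[\S3]{F88}}]\label{f:chart}
Let complete pointed $n$-manifolds $(W_i,p_i)$, with uniform bounds on the curvature and on each of its derivatives, converge to $(Y,x)$. There is $r_0>0$, depending only on the bounds, with the following property. Along a subsequence, the metrics pulled back to $B_{r_0}$ by $\exp_{p_i}$ converge smoothly, and the maps $\exp_{p_i}$ converge to a $1$-Lipschitz map $q:B_{r_0}\to Y$. Near $0$, this is the quotient map of a local Lie group of isometries. In particular:
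\begin{itemize}
\item[(L1)] If $|a|<r_0/2$ and $d(q(a),y)<r_0/4$, then $y=q(b)$ for some $b$ with $d(a,b)=d(q(a),y)$.
\item[(L2)] If $a,b\in B_{r_0/10}$ and $q(a)=q(b)$, there is an isometric embedding $\gamma:B_{r_0/4}\to B_{r_0}$ with $q\gamma=q$ and $\gamma(a)=b$.
\item[(L3)] (Slice theorem.) The fiber $q^{-1}(x)$ is a submanifold near $0$. Let $E$ be its normal space at $0$, and let $\Gamma\subset O(n)$ be the compact isotropy group. Then $q$ induces a bi-Lipschitz homeomorphism from a small ball about the vertex of $E/\Gamma$ onto a ball about $x$, and $d(x,q(a))=|a|$ there.
\end{itemize}
\end{fact}

\begin{fact}[Fukaya \cite{F87,F88,F89}; see also \cite{CFG}]\label{f:fuk}
Let closed $m$-manifolds $S_i$ of uniformly bounded curvature converge to a compact space $X$.
\begin{itemize}
\item[(1)] If each derivative of the curvature is uniformly bounded too, then $X$ is the orbit space of an isometric $O(m)$-action on a closed smooth Riemannian manifold.
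\item[(2)] If $X$ is a closed smooth Riemannian manifold, then for large $i$ the Hausdorff approximations $S_i\to X$ are $\epsilon_i$-close to smooth fiber bundle maps whose fibers are infranilmanifolds.
\end{itemize}
\end{fact}

\end{document}
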